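\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[shortlabels]{enumitem}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}
\usepackage{eucal}
\usepackage{dsfont}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\rf}{\mathrm{f}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\bbone}{\mathds{1}}
\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\arxiv}[1]{\href{http://arxiv.org/abs/#1}{{\tiny\tt arXiv:#1}}}
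\renewcommand{\phi}{\varphi}
\renewcommand{\Vec}{\mathrm{Vec}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\uRep}{\underline{Rep}}
\DeclareMathOperator{\uPerm}{\underline{Perm}}

\title[Separable closures and discrete categories]{Separable closures and \\ discrete pre-Tannakian categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Harman and Snowden showed that a pre-Tannakian category generated by \'etale algebras comes from a pro-oligomorphic group with a measure. We give a short, self-contained proof of their theorem. It rests on a single object, a separable closure $\Omega$ of the tensor unit. The group is $\Aut(\Omega)$, and integration is the trace map with scalars extended to $\Omega$. In the strongly discrete case $\Omega$ is an injective cogenerator, and the completed group algebra is $\End(\Omega)$.
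\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

A pre-Tannakian category has the formal properties of the representation category of an algebraic group, but need not have a fiber functor. Harman and Snowden \cite{HS1} found a rich source of examples. Their input is an admissible (or pro-oligomorphic) group $G$ with a measure $\mu$. From this they build a rigid tensor category $\uPerm(G;\mu)$ and an abelian category $\uRep(G;\mu)$, whose finite length part $\uRep^{\rf}(G;\mu)$ is pre-Tannakian in favorable cases. Deligne's interpolation of the symmetric groups arises in this way. In \cite{HS3} they proved a converse, for the following class of categories.

\begin{definition}
A pre-Tannakian category is \defn{discrete} if each of its objects is a subquotient of an \'etale algebra, and \defn{strongly discrete} if each is a quotient of one.
\end{definition}

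\subsection{The main theorem}

The aim of this paper is to give a simpler proof of that converse, which is \cite[Theorem~1.3]{HS3}. All terms in the statement are defined below.

\begin{theorem} \label{mainthm}
Suppose $k$ is algebraically closed and $\cC$ is a discrete pre-Tannakian category over $k$.
\begin{enumerate}[(a)]
\item $\cC$ is a weak abelian envelope of $\uPerm(G;\mu)$, for some admissible group $G$ and some $k$-valued measure $\mu$.
\item If $\cC$ is strongly discrete then, for this $G$ and $\mu$, the measure is normal, $\cC$ is the abelian envelope of $\uPerm(G;\mu)$, and $\cC$ is tensor equivalent to $\uRep^{\rf}(G;\mu)$.
\end{enumerate}
\end{theorem}

We make no assumption on the characteristic of $k$, and no countability assumption on $\cC$.

\subsection{The separable closure}

We treat the unit object $\bbone$ as a field, and simple \'etale algebras as its finite separable extensions. These extensions can be amalgamated, so they fit into a homogeneous ind-algebra $\Omega$. Every ingredient of the theorem is then read off from $\Omega$.
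\begin{itemize}
\item \textit{The group} is $G=\Aut(\Omega)$. An \'etale algebra $A$ gives the $G$-set $X_A$ of algebra homomorphisms $A \to \Omega$.
\item \textit{The measure} comes from the functor $\omega(M)=\Hom(\bbone, M \otimes \Omega)$. This functor takes $A$ to the space of Schwartz functions on $X_A$, and so takes the trace $A \to \bbone$ to an integral. Point masses have integral~1 and Fubini's theorem holds. The measure axioms follow by integrating the graph of a map in both orders.
\item \textit{The completed group algebra} is $\End(\Omega)$ when $\cC$ is strongly discrete. In this case $\Omega$ is an injective cogenerator, and the equivalence $\cC \simeq \uRep^{\rf}(G;\mu)$ becomes the usual duality given by $\Hom(-,\Omega)$.
\end{itemize}
For the representation category of a finite group, $\Omega$ is the algebra of functions on the group, $\omega$ is the forgetful functor, and $\End(\Omega)$ is the group algebra.

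\subsection{Previous work}

The only earlier proof we know is the one in \cite{HS3}. It develops modules over \'etale algebras, relative \'etale maps, and descent, in order to verify the eight axioms of a pre-Galois category. It then invokes three external results. The group comes from the classification of pre-Galois categories in \cite{HS2}, which treats the countable case by Fra\"iss\'e theory and the general case by a further reduction. The measure comes from the classification of linearizations in \cite{HS1}. The envelope property comes from a criterion in \cite{CEH}. The equivalence with $\uRep^{\rf}(G;\mu)$ is given in outline. The proof below needs neither that theory nor those three results. From \cite{HS1} it takes only the constructions needed to state the theorem, which we recall in \S \ref{s:olig}.

Several of our ingredients are known, although we include their proofs. The idea that \'etale algebras should correspond to $G$-sets, with the trace supplying the measure, is due to \cite{HS3}. Proposition~\ref{prop:diag} and the equalizer in \S \ref{ss:quot} follow \cite[\S 4.3, \S 5.3]{HS3}, and our $\omega$ is a form of the functor outlined in \cite[\S 8.4]{HS3}. Proposition~\ref{prop:ideal} is Dieudonn\'e's classical argument on invariant forms. The algebra $\Omega$ is modeled on the separable closure of a connected ring \cite{Janusz}. It is built by the back-and-forth method of model theory \cite{Jonsson}, whose use in abstract Galois theory appears in \cite{Caramello, HS2}. Lemma~\ref{lem:homotopy} is a variant of a lemma in \cite[\S 2.4]{CEOP}, and goes back to \cite[Lemma~7.14]{Deligne}. Lemma~\ref{lem:duality} is an instance of Gabriel's duality \cite[Chapter~IV]{Gabriel}. Lemma~\ref{lem:envelope} is a case of a general theorem of Coulembier \cite{Coulembier} (see \cite[Theorem~2.2.1]{CEOP}). What is new here is the use of $\Omega$ to obtain the group, the measure, and the completed group algebra at once.

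\subsection{Notation}

The main symbols are:
\begin{description}[align=right,labelwidth=2.5cm,leftmargin=!]
\item[ $k$ ] an algebraically closed field
\item[ $\cC$ ] a pre-Tannakian category over $k$, with unit object $\bbone$
\item[ $\Gamma(M)$ ] the space $\Hom(\bbone, M)$
\item[ $\cP$ ] the category of \'etale algebras, with all morphisms of $\cC$ between them
\item[ $\cS(X)$ ] the Schwartz space of $X$
\item[ $1_S$ ] the indicator function of a subset, or a point, $S$
\end{description}

\section{Tensor categories and \'etale algebras} \label{s:etale}

\subsection{Basic definitions}

By a \defn{tensor category} we mean an additive $k$-linear category with a $k$-bilinear symmetric monoidal structure, and by a \defn{tensor functor} a $k$-linear symmetric monoidal functor. A tensor category is \defn{pre-Tannakian} if it is essentially small, abelian, and rigid, its objects have finite length, its $\Hom$ spaces are finite dimensional, and $\End(\bbone)=k$. In such a category $\otimes$ is exact and $\bbone$ is simple, and an exact tensor functor between two such categories is faithful \cite[\S 1]{DM}.

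Fix a pre-Tannakian category $\cC$. Its ind-completion $\Ind{\cC}$ is a Grothendieck category, with an exact tensor product that preserves colimits. The objects of $\cC$ are compact and closed under subquotients in $\Ind{\cC}$, and every ind-object is the directed union of its subobjects in $\cC$.

\defn{Algebras} are commutative, associative, and unital, with multiplication $m$. We reserve the word \defn{homomorphism} for maps of algebras. An algebra is \defn{simple} if it has exactly two ideals. We write identities between morphisms as multilinear identities between elements. For instance, $ab=ba$ says that $m$ is invariant under the symmetry.

\subsection{\'Etale algebras}

Let $A$ be an algebra in $\cC$. Its \defn{trace} $\epsilon_A \colon A \to \bbone$ is the morphism $A \to A \otimes A^{\vee}$ adjoint to $m$, followed by evaluation. The algebra is \defn{\'etale} if the pairing $\epsilon_A(ab)$ induces an isomorphism $A \to A^{\vee}$. The trace of $A \times B$ is $\epsilon_A+\epsilon_B$, and that of $A \otimes B$ is $\epsilon_A \otimes \epsilon_B$. Hence products, tensor products, and direct factors of \'etale algebras are \'etale. In particular $\cP$ is a tensor category, and the forgetful functor $\cP \to \cC$ is a fully faithful tensor functor.

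\begin{proposition} \label{prop:ideal}
Every ideal of an \'etale algebra $A$ is a direct factor. Thus quotient algebras of $A$ are \'etale, and $A$ is a finite product of simple \'etale algebras. If $A$ is simple then $\Gamma(A)=k$.
\end{proposition}

\begin{proof}
Let $I$ be an ideal, and let $I^{\perp}$ be the kernel of the surjection $A \cong A^{\vee} \to I^{\vee}$. This is also an ideal. The product $I \cdot I^{\perp}$ is orthogonal to all of $A$, and so vanishes. Therefore the ideal $J=I \cap I^{\perp}$ has square zero. It follows that $J \to A \otimes A^{\vee}$ factors through $J \otimes (A/J)^{\vee}$, on which evaluation is zero. Hence $\epsilon$ vanishes on $J=JA$, and so $J=0$. Comparing lengths gives $A=I \oplus I^{\perp}$. The second sentence follows, using induction on length.

If $A$ is simple then multiplication by a non-zero element of $\Gamma(A)$ is injective on $A$, since its kernel is a proper ideal. So $\Gamma(A)$ is a finite dimensional domain over $k$, and equals $k$.
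\end{proof}

\subsection{Diagonals}

A \defn{diagonal} (or separability element) for an algebra $A$ in $\cC$ is an element $\delta \in \Gamma(A \otimes A)$ with $m(\delta)=1$ and $(a \otimes 1)\delta=(1 \otimes a)\delta$.

\begin{proposition} \label{prop:diag}
An algebra $A$ in $\cC$ is \'etale if and only if it has a diagonal. The diagonal $\delta_A$ is then the co-evaluation for the trace pairing. In particular, it is unique and symmetric, and
\begin{equation} \label{eq:diag}
(\epsilon \otimes \id)\big((a \otimes 1)\delta_A\big)=a=(\id \otimes \epsilon)\big((1 \otimes a)\delta_A\big).
\end{equation}
\end{proposition}

\begin{proof}
If $A$ is \'etale then $\ker(m)$ is a direct factor of $A \otimes A$, and the unit of the complementary factor is a diagonal. Conversely, let $\delta$ be a diagonal. Suppressing summation signs, write $\delta=u \otimes v$, and write $e \otimes e^*$ for the co-evaluation in $A \otimes A^{\vee}$. Thus $\epsilon(a)=e^*(ae)$ and $e^*(a)e=a$. Since a factor can be moved from $u$ to $v$, we have
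\begin{displaymath}
\epsilon(u)\,v=e^*(ue)\,v=e^*(u)\,ev=uv=1, \qquad \epsilon(au)\,v=\epsilon(u)\,av=a.
\end{displaymath}
So the morphism $A^{\vee} \to A$ defined by $\delta$ is a left inverse to the morphism $A \to A^{\vee}$ defined by the trace pairing. As $A$ and $A^{\vee}$ have the same length, the two are mutually inverse.
\end{proof}

\section{Oligomorphic groups and their representations} \label{s:olig}

This section recalls from \cite{HS1} the objects that appear in Theorem~\ref{mainthm}.

\subsection{Measures}

A Hausdorff topological group $G$ is \defn{admissible} if its open subgroups form a neighborhood basis at the identity and $U \backslash G/V$ is finite for all open subgroups $U$ and $V$. A \defn{$G$-set} will always have open stabilizers and finitely many orbits. These conditions pass to finite products and to open subgroups. A \defn{$\hat{G}$-set} is a $U$-set for some open subgroup $U$, which we are free to shrink.

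\begin{definition} \label{defn:meas}
A \defn{measure} $\mu$ assigns an element of $k$ to each $\hat{G}$-set. It is required to be invariant under isomorphism and under conjugation by $G$, to be additive on disjoint unions, to give a point the value~1, and to satisfy $\mu(S)=\mu(F)\mu(T)$ whenever $F$ is a fiber of a map $S \to T$ of transitive $U$-sets, with $U$ an open subgroup.
\end{definition}

The \defn{Schwartz space} $\cS(X)$ of a $G$-set $X$ consists of the functions $X \to k$ that are invariant under some open subgroup. It is spanned by indicator functions of $\hat{G}$-subsets, and a measure defines a linear functional on it by $\int_X 1_S=\mu(S)$. For a map $f \colon X \to Y$ of $G$-sets, integration along the fibers defines $f_* \colon \cS(X) \to \cS(Y)$. The measure is \defn{normal} if $f_*$ is onto for every surjection $f$. (This implies the same for a surjection $S \to T$ of $U$-sets, which is the fiber of $G \times_U S \to G \times_U T$ over the base point of $G/U$.)

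\subsection{Representation categories} \label{ss:rep}

The tensor category $\uPerm(G;\mu)$ has an object $\Vec_X$ for each $G$-set $X$. A morphism $\Vec_X \to \Vec_Y$ is a $G$-invariant function $K$ on $Y \times X$, called a \defn{matrix}. Matrices compose, and act on Schwartz functions, by
\begin{displaymath}
(LK)(z,x)=\int_Y L(z,y)K(y,x)\,dy, \qquad (K\phi)(y)=\int_X K(y,x)\phi(x)\,dx.
\end{displaymath}
The tensor product is given by $\Vec_X \otimes \Vec_Y=\Vec_{X \times Y}$ and the Kronecker product of matrices. The identities and the structural isomorphisms are the indicator functions of the graphs of the evident bijections.

The \defn{completed group algebra} is $\cA=\varprojlim \cS(G/U)$, where $U$ runs over open subgroups and the transition maps are push-forwards. Write $a_U$ for the components of $a \in \cA$. For $\phi \in \cS(X)$ invariant under $U$, put
\begin{equation} \label{eq:conv}
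(a * \phi)(x)=\int_{G/U} a_U(g)\,\phi(g^{-1}x)\,dg.
\end{equation}
The product in $\cA$ is defined by $(ab)_U=a*b_U$, and \eqref{eq:conv} makes $\cS(X)$ an $\cA$-module. An $\cA$-module is \defn{smooth} if each of its elements is killed by $\{a : a_U=0\}$ for some $U$. The smooth modules form $\uRep(G;\mu)$, and those of finite length form $\uRep^{\rf}(G;\mu)$.

For normal $\mu$, the category $\uRep(G;\mu)$ has a tensor product that is computed from presentations by Schwartz spaces (\cite[\S 12]{HS1}; see also \cite[\S 3.4]{ES}). That is:
\begin{itemize}
\item[$(\ast)$] The tensor product is right exact in each variable, and $\Vec_X \mapsto \cS(X)$ is a tensor functor.
\end{itemize}
These references take $G$ to be first-countable, which we do not. We will construct a $k$-linear equivalence $\cC \to \uRep^{\rf}(G;\mu)$, and show that it is a tensor functor for \emph{any} tensor product satisfying~$(\ast)$. The product transported from $\cC$ satisfies~$(\ast)$. So, for our $G$ and $\mu$, condition $(\ast)$ determines the tensor structure on $\uRep^{\rf}(G;\mu)$ whether or not $G$ is first-countable.

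\section{The oligomorphic fundamental group} \label{s:group}

\subsection{The main statement}

In \S \ref{s:group} and \S \ref{s:meas}, the pre-Tannakian category $\cC$ is arbitrary.

A \defn{field} is an algebra in $\Ind{\cC}$ that is a directed union of simple \'etale subalgebras. We call its simple \'etale subalgebras \defn{finite subfields}. They form a directed set, by compactness. By Proposition~\ref{prop:ideal}, a field $K$ has $\Gamma(K)=k$. Homomorphisms of fields are injective, and the union of a chain of fields is a field.

\begin{theorem} \label{thm:group}
There is a field $\Omega$ with the following properties. Let $G$ be the group of algebra automorphisms of $\Omega$. For an \'etale algebra $A$, let $X_A$ be the set of homomorphisms $A \to \Omega$.
\begin{enumerate}[(a)]
\item The pointwise stabilizers $G_B$ of the finite subfields $B$ form a neighborhood basis at the identity for an admissible topology on $G$. Each $X_A$ is a $G$-set, and it is transitive when $A$ is simple. We have $X_{A \otimes A'}=X_A \times X_{A'}$ and $X_{A \times A'}=X_A \amalg X_{A'}$.
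\item Sending $a \in \Gamma(A)$ to the function $x \mapsto x(a) \in \Gamma(\Omega)=k$ identifies $\Gamma(A)$ with the algebra of $G$-invariant functions on $X_A$. The element $\delta_A$ is the indicator function of the diagonal in $X_A \times X_A$.
\item Every $G$-set is isomorphic to some $X_A$.
\end{enumerate}
\end{theorem}

\subsection{Construction of $\Omega$}

We need two lemmas.

\begin{lemma} \label{lem:amalg}
Given homomorphisms of fields $i \colon L \to K$ and $j \colon L \to K'$, there is a field $K''$ with homomorphisms $K \to K''$ and $K' \to K''$ that agree on $L$.
\end{lemma}

\begin{proof}
For a finite subfield $B \subset L$, let $J_B$ be the ideal of $K \otimes K'$ generated by the image of $B$ under $b \mapsto i(b) \otimes 1-1 \otimes j(b)$. This ideal is killed by $(i \otimes j)(\delta_B)$, which is non-zero because $i \otimes j$ is injective. So $J_B$ is proper. A directed union of proper ideals is proper, as $\bbone$ is compact. By Zorn's lemma, some maximal ideal contains every $J_B$. Let $K''$ be the quotient by it.

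The algebra $K''$ is the directed union of the images of the algebras $A \otimes A'$, where $A \subset K$ and $A' \subset K'$ are finite subfields. These images are \'etale by Proposition~\ref{prop:ideal}. They are simple, since $K''$ is simple and so has no non-trivial idempotents.
\end{proof}

\begin{lemma} \label{lem:closure}
There is a field $\Omega$ such that every simple \'etale algebra embeds in $\Omega$, and every isomorphism between finite subfields of $\Omega$ extends to an automorphism.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:amalg} transfinitely, taking unions at limit stages. Amalgamating over $\bbone$ gives a field $K_0$ that contains a copy of each simple \'etale algebra. Given $K_n$, we construct a field $K_{n+1} \supset K_n$ such that every homomorphism $\sigma \colon L \to K_n$ from a subfield $L \subset K_n$ extends to a homomorphism $K_n \to K_{n+1}$. There is only a set of such $\sigma$, and each one is handled by amalgamating the field built so far with a new copy of $K_n$, along $\sigma$ and the inclusion of $L$. Put $\Omega=\bigcup_{n \ge 0} K_n$.

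An isomorphism between finite subfields of $\Omega$ is an isomorphism between subfields of some $K_n$. It extends to an isomorphism between subfields of $K_{n+1}$ with domain $K_n$. Applying the same step to the inverse, we extend it further to an isomorphism between subfields of $K_{n+2}$ with image $K_{n+1}$. Alternating in this way and taking the union gives an automorphism of $\Omega$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:group}} \label{ss:quot}

Take $\Omega$ as in Lemma~\ref{lem:closure}.

(a) The first formula holds because $\otimes$ is the co-product of algebras, and the second because $\Omega$ has no non-trivial idempotents. If $A$ is simple then $X_A$ is a single orbit by Lemma~\ref{lem:closure}, and the stabilizer of $x$ is $G_{x(A)}$. So each $X_A$ has finitely many orbits. The groups $G_B$ form a directed, conjugation-stable family with trivial intersection, and so define a Hausdorff group topology. Finally, $G_B \backslash G/G_{B'}$ is the set of orbits on $X_{B \otimes B'}$, which is finite.

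(b) If $A$ is a product of $n$ simple algebras then $\Gamma(A)=k^n$, and the $n$ factors give the $n$ orbits on $X_A$. This proves the first claim. For $x,y \in X_A$, the identities defining a diagonal give $\delta_A(x,x)=1$, and $\delta_A(x,y) \cdot x=\delta_A(x,y) \cdot y$ as morphisms $A \to \Omega$. So $\delta_A(x,y)=0$ for $x \ne y$.

(c) It suffices to treat $G/U$ with $U$ open. Choose a finite subfield $B$ with $G_B \subset U$, so that $G/U$ is the quotient of $X_B=G/G_B$ by an invariant equivalence relation. By (b), the indicator function of this relation is an idempotent $\gamma \in \Gamma(B \otimes B)$. Let $A$ be the kernel of
\begin{displaymath}
d \colon B \to B \otimes B, \qquad d(b)=\gamma \cdot (b \otimes 1-1 \otimes b).
\end{displaymath}
This is a subalgebra, as it is the equalizer of two homomorphisms to the algebra $\gamma \cdot (B \otimes B)$. The element $(d \otimes \id)(\gamma)$ of $\Gamma(B^{\otimes 3})$ is the function $\gamma(x,y)\big(\gamma(x,z)-\gamma(y,z)\big)$, which is zero. Thus $\gamma$ lies in $A \otimes B$. By symmetry it lies in $(A \otimes B) \cap (B \otimes A)=A \otimes A$. Also $m(\gamma)$ is the function $\gamma(x,x)=1$. So $\gamma$ is a diagonal for $A$, and $A$ is \'etale by Proposition~\ref{prop:diag}. It is simple because $\Gamma(A) \subset \Gamma(B)=k$.

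The restriction map $X_B \to X_A$ is onto, since $X_A$ is transitive. By (b) applied to $\delta_A=\gamma$, points $x$ and $y$ have the same restriction if and only if $\gamma(x,y)=1$. Hence $X_A \cong G/U$. \qed

\section{The measure} \label{s:meas}

\subsection{The main statement}

Fix $\Omega$ and $G$ as in Theorem~\ref{thm:group}. For $M$ in $\cC$, put
\begin{displaymath}
\omega(M)=\Gamma(M \otimes \Omega).
\end{displaymath}
The group $G$ acts on $\omega(M)$ through $\Omega$, naturally in $M$, and $\omega(\bbone)=k$.

\begin{theorem} \label{thm:meas}
There is a measure $\mu$ on $G$ such that $A \mapsto \Vec_{X_A}$ extends to a tensor equivalence $\cP \to \uPerm(G;\mu)$. Under this equivalence, the restriction of $\omega$ to $\cP$ is the functor $\Vec_X \mapsto \cS(X)$.
\end{theorem}

The proof takes up the next three subsections.

\subsection{Schwartz functions}

Let $A$ be \'etale. A point $x \in X_A$ gives a homomorphism $A \otimes \Omega \to \Omega$, and hence a map $\ev_x \colon \omega(M \otimes A) \to \omega(M)$ that is natural in $M$. Taking $M=\bbone$, we regard $\phi \in \omega(A)$ as the function $x \mapsto \ev_x(\phi)$ on $X_A$.

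\begin{lemma} \label{lem:schwartz}
This identifies $\omega(A)$ with $\cS(X_A)$ as a $k$-algebra with $G$-action, naturally for homomorphisms. If $f \colon A \to A'$ is any morphism in $\cP$ and $C$ is \'etale, then $\omega(f \otimes \id_C)$ acts on a function on $X_A \times X_C$ by applying $\omega(f)$ in the first variable, with the second held fixed.
\end{lemma}

\begin{proof}
The algebra $\omega(A)$ is the directed union of the algebras $\Gamma(A \otimes B)$, over finite subfields $B$. By Theorem~\ref{thm:group}(b), $\Gamma(A \otimes B)$ is the algebra of $G$-invariant functions on $X_A \times G/G_B$. Restricting to the base point of $G/G_B$ identifies it with the algebra of $G_B$-invariant functions on $X_A$, and this is the identification given by the maps $\ev_x$. Equivariance and naturality are immediate. The last claim holds because $\ev_z$, for $z \in X_C$, sets the second variable equal to $z$ and is natural in $M$.
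\end{proof}

\subsection{Integration}

Define $\int_{X_A} \colon \cS(X_A) \to k$ to be $\omega(\epsilon_A)$. This functional is $G$-invariant. Lemma~\ref{lem:schwartz} translates the identities
\begin{displaymath}
(\epsilon_A \otimes \id)(\delta_A)=1, \qquad \epsilon_A \circ (\id \otimes \epsilon_B)=\epsilon_B \circ (\epsilon_A \otimes \id),
\end{displaymath}
the first of which is a case of \eqref{eq:diag}, into
\begin{equation} \label{eq:fubini}
\int_{X_A} 1_x=1, \qquad \int_{X_A} \int_{X_B} \phi(x,y)\,dy\,dx=\int_{X_B} \int_{X_A} \phi(x,y)\,dx\,dy.
\end{equation}

A $U$-set $S$ embeds in the $G$-set $G \times_U S$, and hence in some $X_A$ by Theorem~\ref{thm:group}(c). Choose such an embedding, and put $\mu(S)=\int_{X_A} 1_S$.

\begin{lemma}
The rule $\mu$ is well-defined and is a measure, with integral $\int_{X_A}$.
\end{lemma}

\begin{proof}
Let $S \subset X_A$ and $T \subset X_B$ be stable under an open subgroup $U$, and let $f \colon S \to T$ be $U$-equivariant. Applying \eqref{eq:fubini} to the indicator function of the graph of $f$ gives
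\begin{displaymath}
\int_{X_A} 1_S=\int_{X_B} \Big( \int_{X_A} 1_{f^{-1}(y)} \Big)\,dy.
\end{displaymath}
If $f$ is bijective then the right side is $\int_{X_B} 1_T$. So $\mu(S)$ is independent of the embedding and invariant under isomorphism. If $T$ is transitive and $F$ is a fiber of $f$, then the inner integral is $\mu(F) 1_T(y)$ by invariance, and so $\mu(S)=\mu(F)\mu(T)$. Additivity and conjugation invariance hold because $\int_{X_A}$ is linear and $G$-invariant, and a point has measure~1 by \eqref{eq:fubini}. The last assertion follows by linearity.
\end{proof}

\subsection{Matrices}

For a morphism $f \colon A \to B$ in $\cP$, put $K_f=(f \otimes \id)(\delta_A) \in \Gamma(B \otimes A)$. As $\delta_A$ is a co-evaluation, Theorem~\ref{thm:group}(b) shows that $f \mapsto K_f$ is a linear bijection from $\Hom(A,B)$ to the space of $G$-invariant functions on $X_B \times X_A$. By \eqref{eq:diag} we have $f(a)=(\id \otimes \epsilon)\big(K_f \cdot (1 \otimes a)\big)$. Applying $\omega$ and Lemma~\ref{lem:schwartz} gives
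\begin{equation} \label{eq:kernel}
(\omega(f)\phi)(y)=\int_{X_A} K_f(y,x)\phi(x)\,dx.
\end{equation}
If $g \colon B \to C$ is a second morphism then $K_{gf}=(g \otimes \id)(K_f)$. By Lemma~\ref{lem:schwartz} and \eqref{eq:kernel}, this is the matrix product $K_gK_f$. Next, $K_{f \otimes f'}$ is the Kronecker product of $K_f$ and $K_{f'}$, since $\delta_{A \otimes A'}$ is $\delta_A \otimes \delta_{A'}$ with its factors reordered. Finally, if $f$ is a homomorphism then $K_f(y,x)=\delta_A(y \circ f,x)$, which is the indicator function of the graph of $X_B \to X_A$. Identities and structural isomorphisms in $\cP$ are homomorphisms, and so go to their counterparts in $\uPerm(G;\mu)$.

We thus have a fully faithful tensor functor $\cP \to \uPerm(G;\mu)$. It is essentially surjective by Theorem~\ref{thm:group}(c). Together with \eqref{eq:kernel}, this proves Theorem~\ref{thm:meas}. \qed

\section{The main theorem} \label{s:main}

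\subsection{The discrete case}

Let $\Phi \colon \uPerm(G;\mu) \simeq \cP \to \cC$ be the tensor functor provided by Theorem~\ref{thm:meas}. To say that $\cC$ is a \defn{weak abelian envelope} of $\uPerm(G;\mu)$ means that $\Phi$ is fully faithful and that each object of $\cC$ is a subquotient of an object in its image. The first condition always holds, and the second is the definition of discreteness. This proves Theorem~\ref{mainthm}(a).

\subsection{The strongly discrete case}

To say that $\cC$ is the \defn{abelian envelope} means that, for each pre-Tannakian category $\cT$, composition with $\Phi$ is an equivalence from the category of exact tensor functors $\cC \to \cT$ to the category of faithful tensor functors $\uPerm(G;\mu) \to \cT$. The following statement contains Theorem~\ref{mainthm}(b).

\begin{theorem} \label{thm:strong}
Suppose $\cC$ is strongly discrete.
\begin{enumerate}[(a)]
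\item The measure $\mu$ is normal.
\item The functor $\omega$ induces a tensor equivalence $\cC \to \uRep^{\rf}(G;\mu)$.
\item $\cC$ is the abelian envelope of $\uPerm(G;\mu)$.
\end{enumerate}
\end{theorem}

We assume from now on that $\cC$ is strongly discrete. Since \'etale algebras are self-dual, every object of $\cC$ also embeds in one.

\subsection{Exactness}

Both (a) and (c) rest on the next lemma.

\begin{lemma} \label{lem:homotopy}
Let $M' \xrightarrow{f} M \xrightarrow{g} M''$ be exact in $\cC$. There are an \'etale algebra $Q$, a non-zero morphism $q \colon Q \to \bbone$, and morphisms $s \colon Q \otimes M \to M'$ and $t \colon Q \otimes M'' \to M$ such that
\begin{displaymath}
q \otimes \id_M=f \circ s+t \circ (\id_Q \otimes g).
\end{displaymath}
\end{lemma}

\begin{proof}
Write $[M,M']=M' \otimes M^{\vee}$ for the internal Hom, which is exact in both variables, and put $N=\im(f)=\ker(g)$. Consider
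\begin{displaymath}
\theta \colon [M,M'] \oplus [M'',M] \to [M,M], \qquad (s,t) \mapsto fs+tg.
\end{displaymath}
Its image is $[M,N]+[M/N,M]$, which is the kernel of $[M,M] \to [N,M/N]$. The identity $\bbone \to [M,M]$ lies in this kernel. So the pull-back of $\theta$ along the identity is a surjection $P \to \bbone$. Choose a surjection $Q \to P$ with $Q$ \'etale. The morphisms from $Q$ to $\bbone$, $[M,M']$, and $[M'',M]$ give $q$, $s$, and $t$.
\end{proof}

\begin{lemma} \label{lem:inj}
The functor $\omega$ is exact, and $\Omega$ is an injective cogenerator of $\Ind{\cC}$.
\end{lemma}

\begin{proof}
Use the notation of Lemma~\ref{lem:homotopy}. Since $K_q \ne 0$, applying \eqref{eq:kernel} to a point mass gives $u \in \omega(Q)$ with $\omega(q)u=1$. Let $v \in \omega(M)$ be killed by $\omega(g)$. Multiplication in $\Omega$ defines $uv \in \omega(Q \otimes M)$, which is killed by $\omega(\id \otimes g)$. Hence $v=\omega(q \otimes \id)(uv)=\omega(f)\omega(s)(uv)$. So $\omega$ is exact.

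It follows that $\Hom(M,\Omega)=\omega(M^{\vee})$ is an exact functor of $M \in \cC$. Thus if $N$ and $M$ are subobjects of an ind-object, with $M$ in $\cC$, any morphism $N \to \Omega$ extends to $N+M$: extend its restriction from $N \cap M$ to $M$. By Zorn's lemma, $\Omega$ is injective. Every object of $\cC$ embeds in an \'etale algebra, and so in some $\Omega^{\oplus n}$. As $\Omega$ is injective, it is therefore a cogenerator.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}(a)]
Let $f \colon X_A \to X_B$ be a surjection of $G$-sets, and let $p \colon A \to B$ be the morphism whose matrix is the graph of $f$. Then $\omega(p)=f_*$. If $r \colon B \to C$ is a morphism in $\cP$ then $K_{rp}(z,x)=K_r(z,f(x))$, so $rp=0$ forces $r=0$. Since the cokernel of $p$ embeds in an \'etale algebra, $p$ is surjective. As $\omega$ is exact, $f_*$ is surjective too.
\end{proof}

\subsection{The completed group algebra}

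Let $E$ be the ring of all endomorphisms of the ind-object $\Omega$. It acts on $\omega(M)$, naturally in $M$. Put $h(M)=\Hom(M,\Omega)=\omega(M^{\vee})$. For a finite subfield $B$, let $I_B \subset E$ be the left ideal of endomorphisms that vanish on $B$. Lemma~\ref{lem:inj}, applied to $B \subset \Omega$ and to $\Omega/B$, gives
\begin{equation} \label{eq:IB}
h(B)=E/I_B, \qquad B=\bigcap_{a \in I_B} \ker(a).
\end{equation}

\begin{lemma} \label{lem:cga}
There is an isomorphism of $k$-algebras $E \cong \cA$ that takes $I_B$ to $\{a : a_{G_B}=0\}$, and takes the action of $E$ on $\omega(A)=\cS(X_A)$ to convolution.
\end{lemma}

\begin{proof}
Let $\iota \colon B \to \Omega$ be the inclusion of a finite subfield, and put $U=G_B$. Self-duality gives an $E$-linear bijection
\begin{displaymath}
h(B) \to \omega(B)=\cS(G/U), \qquad x \mapsto (\id \otimes x)(\delta_B).
\end{displaymath}
It takes $\iota$ to the point mass $1_{\iota}$. So for $a \in E$ it takes $a \vert_B$ to $a_U := a \cdot 1_{\iota}$.

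Suppose $B \subset B'$, and use primes for the data attached to $B'$. The push-forward $\cS(G/U') \to \cS(G/U)$ is given by an invariant matrix, and so is $E$-linear by Theorem~\ref{thm:meas}. It takes $1_{\iota'}$ to $1_{\iota}$, and hence $a_{U'}$ to $a_U$. By \eqref{eq:IB}, it therefore corresponds to the restriction map $h(B') \to h(B)$. Since the groups $G_B$ are cofinal, $a \mapsto (a_U)$ is a linear bijection
\begin{displaymath}
E=\varprojlim h(B) \to \varprojlim \cS(G/G_B)=\cA.
\end{displaymath}

Now let $\phi \in \cS(X_A)$ be invariant under $U$. The invariant matrix $(x,gU) \mapsto \phi(g^{-1}x)$ defines a morphism $f \colon B \to A$ with $\omega(f)1_{\iota}=\phi$. Hence $a\phi=\omega(f)a_U$, and by \eqref{eq:kernel} this is the convolution \eqref{eq:conv}. In particular $(ab)_U=a \cdot b_U=a*b_U$, so the bijection is multiplicative.
\end{proof}

We identify $E$ with $\cA$. A module is then smooth if each of its elements is killed by some $I_B$. Each $h(M)$ is smooth, since a morphism $M \to \Omega$ lands in a finite subfield.

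\begin{lemma} \label{lem:duality}
The functor $h$ is an anti-equivalence from $\cC$ to $\uRep^{\rf}(G;\mu)$.
\end{lemma}

\begin{proof}
For a finite subfield $B$, the two parts of \eqref{eq:IB} give
\begin{displaymath}
\Hom_E(h(B),h(M))=\{x \colon M \to \Omega \mid I_B x=0\}=\Hom(M,B).
\end{displaymath}
So $\Hom(M,N) \to \Hom_E(h(N),h(M))$ is bijective when $N$ is \'etale. A general $N$ is the kernel of a morphism of \'etale algebras, and $h$ is exact, so the same holds for all $N$.

Let $x_1, \ldots, x_n \in h(M)$ have common kernel $N$. They embed $M/N$ in $\Omega^{\oplus n}$, so by injectivity every morphism $M/N \to \Omega$ has the form $\sum a_ix_i$ with $a_i \in E$. Thus the $x_i$ generate the submodule $h(M/N)$. It follows that chains of finitely generated submodules of $h(M)$ have length at most that of $M$. Hence $h(M)$ has finite length, its submodules are the $h(M/N)$, and its quotients are the $h(N)$. Finally, a smooth module of finite length is finitely generated. It is therefore a quotient of a finite sum $\bigoplus E/I_{B_i}=h(\bigoplus B_i)$, and so is in the essential image.
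\end{proof}

\subsection{Extending tensor functors}

It remains to deal with tensor structures.

\begin{lemma} \label{lem:extend}
Let $\cT$ be an abelian tensor category whose tensor product is right exact, and let $F, F' \colon \cC \to \cT$ be right exact $k$-linear functors. A tensor structure on $F \vert_{\cP}$ extends uniquely to $F$. If $F$ and $F'$ are tensor functors, a monoidal transformation $F \vert_{\cP} \to F' \vert_{\cP}$ extends uniquely to $F \to F'$. The same holds with ``left'' in place of ``right.''
\end{lemma}

\begin{proof}
We first show that any natural transformation $\theta \colon F \vert_{\cP} \to F' \vert_{\cP}$ extends uniquely. Given $M$, choose an exact sequence $A_1 \to A_0 \to M \to 0$ with $A_0$ and $A_1$ \'etale. We must define $\theta_M$ to be the map induced by $\theta_{A_0}$ on cokernels. Let $u \colon A \to M$ be any morphism with $A$ \'etale, and choose a surjection $A' \to A \times_M A_0$ with $A'$ \'etale. The maps $\theta_M F(u)$ and $F'(u)\theta_A$ agree after composition with the surjection $F(A') \to F(A)$, and so are equal. This shows both that the extension agrees with $\theta$ on $\cP$ and that it is natural. By uniqueness, isomorphisms extend to isomorphisms.

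Taking one variable at a time, the same holds for functors of several variables that are right exact in each. So the isomorphism $F(M) \otimes F(N) \cong F(M \otimes N)$ extends uniquely from $\cP$ to $\cC$. The coherence axioms, and the condition that $\theta$ be monoidal, are equalities of natural transformations that hold on $\cP$. They hold on $\cC$ by uniqueness. The left exact case is dual, using embeddings into \'etale algebras.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}(b)]
By Lemma~\ref{lem:duality}, $\omega(M)=h(M^{\vee})$ is an equivalence from $\cC$ to $\uRep^{\rf}(G;\mu)$. By Theorem~\ref{thm:meas} and Lemma~\ref{lem:cga}, its restriction to $\cP$ is the functor $\Vec_X \mapsto \cS(X)$ to $\cA$-modules. By Lemma~\ref{lem:extend}, $\omega$ is then a tensor functor for any tensor product satisfying~$(\ast)$.
\end{proof}

Exact tensor functors from $\cC$ to a pre-Tannakian category are faithful, and restricting them to $\cP$ is a fully faithful operation by Lemma~\ref{lem:extend}. So the next lemma proves Theorem~\ref{thm:strong}(c), and with it Theorem~\ref{mainthm}.

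\begin{lemma} \label{lem:envelope}
If $\cT$ is pre-Tannakian, then every faithful tensor functor $F \colon \cP \to \cT$ extends, up to isomorphism, to an exact tensor functor $\cC \to \cT$.
\end{lemma}

\begin{proof}
We first show that $F$ preserves exact sequences $M' \xrightarrow{f} M \xrightarrow{g} M''$ whose terms are \'etale. Take $q$, $s$, and $t$ as in Lemma~\ref{lem:homotopy}. The morphism $F(q)$ is non-zero, and so is surjective since $\bbone$ is simple. On $F(Q) \otimes \ker F(g)$ we have $F(q) \otimes \id=F(f)F(s)$. Comparing images gives $\ker F(g) \subset \im F(f)$, as required.

In particular, the objects $F(B)$, for $B$ a finite subfield, form a directed system of injections. Let $Z$ be their union in $\Ind{\cT}$. A morphism $x \colon A \to \Omega$ with $A$ \'etale lands in some $B$, and so induces $F(x) \colon F(A) \to Z$. The ring $E$ acts on $Z$ by the rule $a \circ F(x)=F(ax)$. For $M$ in $\cC$, define
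\begin{displaymath}
\tilde{F}(M)=\Hom_E(h(M),Z).
\end{displaymath}
This means the object of $\Ind{\cT}$ representing $T \mapsto \Hom_E(h(M),\Hom(T,Z))$; a free presentation of $h(M)$ exhibits it as the kernel of a map between products of copies of $Z$. The functor $\tilde{F}$ is left exact, and $x \mapsto F(x)$ defines a natural map $F(A) \to \tilde{F}(A)$ on $\cP$.

We claim that this map is an isomorphism. We may assume that $A$ is a finite subfield $B$. By \eqref{eq:IB}, $\tilde{F}(B)$ is the largest subobject of $Z$ killed by $I_B$, and it contains $F(B)$. Given a finite subfield $B' \supset B$, embed $B'/B$ in a finite sum $\bigoplus B_i$ of finite subfields. The components $B' \to B_i \subset \Omega$ extend to elements $a_i \in I_B$. By the first paragraph, the common kernel of the $a_i$ on $F(B')$ is $F(B)$. Thus $\tilde{F}(B) \cap F(B')=F(B)$, and taking the union over $B'$ proves the claim.

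Every object of $\cC$ embeds in an \'etale algebra, so $\tilde{F}$ takes values in $\cT$. It is a tensor functor by Lemma~\ref{lem:extend}. It therefore commutes with duals, and so is right exact as well as left exact.
\end{proof}

\begin{thebibliography}{CEOP}

\bibitem[Car]{Caramello} O.~Caramello. Topological Galois theory. \textit{Adv.\ Math.} \textbf{291} (2016). \arxiv{1301.0300}

\bibitem[CEH]{CEH} K.~Coulembier, I.~Entova-Aizenbud, T.~Heidersdorf. Monoidal abelian envelopes and a conjecture of Benson and Etingof. \textit{Algebra Number Theory} \textbf{16} (2022).

\bibitem[CEOP]{CEOP} K.~Coulembier, P.~Etingof, V.~Ostrik, B.~Pauwels. Monoidal abelian envelopes with a quotient property. \arxiv{2103.00094}

\bibitem[Cou]{Coulembier} K.~Coulembier. Additive Grothendieck pretopologies and presentations of tensor categories. \textit{Appl.\ Categ.\ Structures} \textbf{31} (2023).

\bibitem[Del]{Deligne} P.~Deligne. Cat\'egories tannakiennes. In \textit{The Grothendieck Festschrift, Vol.~II}, Progr.\ Math.\ \textbf{87}, Birkh\"auser, 1990.

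\bibitem[DM]{DM} P.~Deligne, J.~Milne. Tannakian categories. In \textit{Hodge cycles, motives, and Shimura varieties}, Lecture Notes in Math.\ \textbf{900}, Springer, 1982.

\bibitem[ES]{ES} P.~Etingof, A.~Snowden. The Drinfeld center of an oligomorphic tensor category. \arxiv{2604.00290}

\bibitem[Gab]{Gabriel} P.~Gabriel. Des cat\'egories ab\'eliennes. \textit{Bull.\ Soc.\ Math.\ France} \textbf{90} (1962).

\bibitem[HS1]{HS1} N.~Harman, A.~Snowden. Oligomorphic groups and tensor categories. \arxiv{2204.04526}

\bibitem[HS2]{HS2} N.~Harman, A.~Snowden. Pre-Galois categories and Fra\"iss\'e's theorem. \arxiv{2301.13784}

\bibitem[HS3]{HS3} N.~Harman, A.~Snowden. Discrete pre-Tannakian categories. \arxiv{2304.05375}

\bibitem[Jan]{Janusz} G.~J.~Janusz. Separable algebras over commutative rings. \textit{Trans.\ Amer.\ Math.\ Soc.} \textbf{122} (1966).

\bibitem[J\'on]{Jonsson} B.~J\'onsson. Homogeneous universal relational systems. \textit{Math.\ Scand.} \textbf{8} (1960).

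\end{thebibliography}

\end{document}
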